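# A short proof of the noncoherent SIMO pre-log lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riegler, Morgenshtern, Durisi, Lin, Sturmfels and Bölcskei proved that a correlated Rayleigh block-fading channel with block length $L$, correlation rank $Q$ and $R$ receive antennas has noncoherent capacity at least $\min\{1-1/L,\ R(1-Q/L)\}\log\rho+O(1)$, under a general-position hypothesis. We give a short elementary proof. The reciprocals of the input symbols satisfy, up to noise of bounded variance, a square linear system whose coefficients are scaled received samples. A single phase rotation bounds the expected log-determinant of this system below by that of a diagonal matrix. Beyond linear algebra and basic probability, we use only Jensen's formula for a polynomial in one variable and the nonnegativity of relative entropy. The resulting bound is explicit and holds at every SNR.

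## 1. The theorem

Fix integers $L>Q\ge1$ and $R\ge1$, and write $[L]=\{1,\dots,L\}$. As in [1], let $q_1^{\mathsf T},\dots,q_L^{\mathsf T}$ be the rows, all nonzero, of a complex $L\times Q$ matrix of rank $Q$. Within one block, antenna $m$ receives at time $j$

$$
y_{m,j}=\sqrt\rho\;x_j\,q_j^{\mathsf T}s_m+n_{m,j},\qquad m\in[R],\ j\in[L]. \tag{1}
$$

The input $x\in\mathbb C^L$, the fading vectors $s_m\sim\mathcal{CN}(0,I_Q)$ and the noise samples $n_{m,j}\sim\mathcal{CN}(0,1)$ are mutually independent. The noncoherent capacity is

$$
C(\rho)=\frac1L\,\sup\{I(x;y):\ \mathbb E\|x\|^2\le L\}.
$$

Logarithms are natural. We say that $K\subseteq[L]$ is *in general position* if $|K|\ge Q$ and every $Q$ of the vectors $q_j$, $j\in K$, are linearly independent.

**Theorem 1** ([1, Theorem 1]). *Suppose that some set of size*

$$
k=\min\Big\{\Big\lceil\frac{QR-1}{R-1}\Big\rceil,\ L\Big\}
$$

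*is in general position, where the quotient is read as $+\infty$ if $R=1$. Then, as $\rho\to\infty$,*

$$
C(\rho)\ge
\begin{cases}
(1-1/L)\log\rho+O(1) & \text{if } \frac{QR-1}{R-1}\le L,\\[2pt]
R(1-Q/L)\log\rho+O(1) & \text{otherwise.}
\end{cases}
$$

We prove the following stronger statement, which needs no case distinction.

**Theorem 2.** *Let $K$ be any set in general position, let $k=|K|$, and put*

$$
d=\min\{L-1,\ L-k+R(k-Q)\}.
$$

*There is an input distribution, independent of $\rho$ and with $|x_j|\le1$ for all $j$, such that*

$$
I(x;y)\ \ge\ d\log\rho+\sum_{i\in D}\log\beta_i^2-3d\qquad\text{for every }\rho>0. \tag{2}
$$

*Here $D\subseteq[L]$ has $d$ elements, and the numbers $\beta_i>0$, given in (6), do not depend on $\rho$.*

**Theorem 2 implies Theorem 1.** In the first case, $(R-1)k\ge QR-1$. Hence $L-k+R(k-Q)\ge L-1$, and $d=L-1$. In the second case, $k=L$ and $R(L-Q)\le L-1$, so $d=R(L-Q)$. The input meets the power constraint, and dividing (2) by $L$ gives the claim. ∎

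## 2. Previous work and what is new

Liang and Veeravalli [3] introduced the model and found the pre-log $1-Q/L$ for $R=1$. Morgenshtern, Durisi and Bölcskei [4] proved the case $R=Q$ of Theorem 1. The general case is due to [1], with a full account in [2]. Yang, Durisi, Morgenshtern and Riegler [5] proved a matching upper bound on the pre-log.

The proof in [1, 2] starts from $I(x;y)=h(y)-h(y\mid x)$ and has five parts:

1. an upper bound on $h(y\mid x)$;
2. a reduction of $h(y)$ to the entropy of selected noiseless outputs;
3. a nonlinear change of variables, which must be shown to be one-to-one almost everywhere;
4. a proof that its Jacobian determinant, of order $QR+d$, is not identically zero;
5. a proof, by resolution of singularities, that the logarithm of the modulus of this determinant is integrable.

Koliander et al. [6, 7] showed that subharmonicity can replace resolution of singularities in part 5, and that Bézout's theorem can replace injectivity in part 3. Their theorems concern MIMO channels with generic antenna-dependent correlations, but their tools apply here. The simplest earlier route to Theorem 1 that we know is the five-part argument with their simplifications.

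Karzand and Zheng [8] gave explicit decoders based on the noiseless channel. Their argument has remainder $o(\log\rho)$ and uses $\lceil Q/R\rceil$ pilots when $R<Q$, so it does not give Theorem 1.

**What is new.** Our proof rests on two observations.

* Parity checks applied directly to the *noisy* output give an exact linear system in the reciprocals $1/x_j$. Comparison with one Gaussian density then replaces parts 1–3. We estimate no output entropy and invert no nonlinear system.
* Deleting an independent circularly symmetric summand from a random matrix cannot increase the expected logarithm of the modulus of its determinant. One such deletion removes the noise and all off-diagonal entries at once. This replaces parts 4 and 5.

As by-products, Theorem 2 improves on Theorem 1 by giving an explicit constant valid at all SNRs, and by allowing general-position sets of any size.

**Borrowed ideas.** The substitution $z_j=1/x_j$ is used for the noiseless equations in [2, 4, 8]. Fading vectors annihilated by $Q-1$ chosen rows appear in the nonvanishing argument of [1, Appendix B]. The lemma below is a one-variable form of subharmonicity, which [6] brought to this subject. Bounding mutual information with an auxiliary backward channel is standard; see, for example, [9]. We use no result of [1]–[9].

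## 3. A rotation lemma

Jensen's formula [10, Theorem 15.18] says that a complex polynomial $p$ with $p(0)\ne0$ satisfies

$$
\frac1{2\pi}\int_0^{2\pi}\log|p(e^{\mathrm i\theta})|\,d\theta=\log|p(0)|+\sum_{\alpha}\log\frac1{|\alpha|},
$$

where $\alpha$ runs over the zeros of $p$ in the unit disc, with multiplicity. The left side is therefore at least $\log|p(0)|$. This inequality is trivial when $p(0)=0$.

**Lemma.** *Let $U,V$ be random complex $N\times N$ matrices with integrable entries. Suppose that $(U,e^{\mathrm i\theta}V)$ has the same law as $(U,V)$ for every real $\theta$. Then*

$$
\mathbb E\log|\det U|\ \le\ \mathbb E\log|\det(U+V)|\ <\ \infty .
$$

*Proof.* We have $\log|\det(U+e^{\mathrm i\theta}V)|\le N(\|U\|+\|V\|)$, and the right side is integrable. So the expectations exist in $[-\infty,\infty)$, and we may exchange $\mathbb E$ with an integral over $\theta$. By the invariance, and then Jensen's formula for $p(\lambda)=\det(U+\lambda V)$,

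$$
\mathbb E\log|\det(U+V)|
=\mathbb E\,\frac1{2\pi}\int_0^{2\pi}\log|\det(U+e^{\mathrm i\theta}V)|\,d\theta
\ \ge\ \mathbb E\log|\det U|. \qquad∎
$$

## 4. Proof of Theorem 2

### Step 1. A linear system for the reciprocals

Relabel the times so that $1\in K$. Choose $R$ subsets of $K\setminus\{1\}$, each of size $k-Q$, whose union has the largest possible size, namely $\min\{k-1,R(k-Q)\}$. Let $B_1,\dots,B_R$ be their complements in $K$. Each $B_m$ contains $1$ and has $Q$ elements, so $(q_j)_{j\in B_m}$ is a basis of $\mathbb C^Q$. The set of data positions

$$
D=[L]\setminus(B_1\cap\dots\cap B_R)
$$

has $L-k+\min\{k-1,R(k-Q)\}=d$ elements, and $1\notin D$.

For each $i\in D$, choose an antenna $m(i)$ with $i\notin B_{m(i)}$. Expanding $q_i$ in the basis indexed by $B_{m(i)}$ and normalizing gives a unit vector $(a_{ij})_{j\in[L]}$ with

$$
\sum_{j=1}^L a_{ij}q_j=0,\qquad a_{ii}\ne0,\qquad a_{ij}=0\ \text{ for } j\notin B_{m(i)}\cup\{i\}. \tag{3}
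$$

Put $z_j=1$ for $j\notin D$. Let the entries of $z_D=(z_j)_{j\in D}$ be independent and uniform on the annulus $\{\zeta\in\mathbb C:1\le|\zeta|^2\le2\}$, which has area $\pi$. Transmit

$$
x_j=1/z_j .
$$

Then $\tfrac12\le|x_j|^2\le1$ and $\mathbb E|z_j|^2\le\tfrac32$ for all $j$.

By (1), $y_{m,j}z_j=\sqrt\rho\,q_j^{\mathsf T}s_m+n_{m,j}z_j$. Hence the parity checks (3) cancel the fading exactly:

$$
w_i:=\sum_{j=1}^L a_{ij}\,y_{m(i),j}\,z_j=\sum_{j=1}^L a_{ij}\,n_{m(i),j}\,z_j,\qquad i\in D. \tag{4}
$$

The second sum gives $\mathbb E|w_i|^2=\sum_j|a_{ij}|^2\,\mathbb E|z_j|^2\le\tfrac32$. The first sum gives

$$
w=M(y)\,z_D+b(y),\qquad M(y)=\big(a_{ij}\,y_{m(i),j}\big)_{i,j\in D}, \tag{5}
$$

where $b_i(y)=\sum_{j\notin D}a_{ij}y_{m(i),j}$. Both $M$ and $b$ are linear functions of $y$ alone.

### Step 2. The determinant

For each $m$, choose a unit vector $v_m\in\mathbb C^Q$ with $q_j^{\mathsf T}v_m=0$ for the $Q-1$ indices $j\in B_m\setminus\{1\}$. Define

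$$
\beta_i=
\begin{cases}
|a_{ii}|\,|q_i^{\mathsf T}v_{m(i)}| & \text{if } i\in D\cap K,\\
|a_{ii}|\,\|q_i\| & \text{if } i\in D\setminus K.
\end{cases} \tag{6}
$$

These numbers are positive. In the second case this holds because $q_i\neq0$. In the first, the $Q$ rows indexed by $(B_{m(i)}\setminus\{1\})\cup\{i\}\subseteq K$ are independent, so they cannot all annihilate $v_{m(i)}$.

Recall that $t\sim\mathcal{CN}(0,1)$ satisfies $\mathbb E\log|t|^2=\int_0^\infty e^{-\tau}\log\tau\,d\tau=-\gamma$, where $\gamma=0.577\ldots$ is Euler's constant. We claim that

$$
\mathbb E\log|\det M(y)|^2\ \ge\ \sum_{i\in D}\Big(\log\frac{\rho\beta_i^2}{2}-\gamma\Big). \tag{7}
$$

An index outside $K$ lies in no $B_m$, so by (3) its column of $M(y)$ vanishes off the diagonal. Writing $M_0$ for the principal submatrix on $D\cap K$, we get

$$
\det M(y)=\det M_0(y)\prod_{i\in D\setminus K}a_{ii}\,y_{m(i),i},
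$$

where empty determinants and products equal $1$. Given $x$, the factor $a_{ii}y_{m(i),i}$ is a circularly symmetric Gaussian with variance $|a_{ii}|^2(1+\rho|x_i|^2\|q_i\|^2)\ge\rho\beta_i^2/2$. This supplies the terms of (7) with $i\notin K$.

To treat $M_0$, split the fading orthogonally as $s_m=t_mv_m+r_m$, where $t_m=v_m^{\mathsf H}s_m\sim\mathcal{CN}(0,1)$. The Gaussian vector $r_m$ is circularly symmetric and independent of $t_m$. Accordingly $y=y'+y''$, with

$$
y'_{m,j}=\sqrt\rho\;x_j\,t_m\,q_j^{\mathsf T}v_m,\qquad
y''_{m,j}=\sqrt\rho\;x_j\,q_j^{\mathsf T}r_m+n_{m,j}.
$$

Multiplying every $r_m$ and every $n_{m,j}$ by $e^{\mathrm i\theta}$ preserves the joint law of $(x,t,r,n)$. It fixes $y'$ and multiplies $y''$ by $e^{\mathrm i\theta}$. The lemma therefore applies to $U=M_0(y')$ and $V=M_0(y'')$.

The matrix $M_0(y')$ is diagonal. Indeed, suppose that $i,j\in D\cap K$ are distinct and $a_{ij}\ne0$. Then $j\in B_{m(i)}$ by (3), and $j\ne1$ because $1\notin D$. So $q_j^{\mathsf T}v_{m(i)}=0$, and $y'_{m(i),j}=0$.

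The $i$th diagonal entry of $M_0(y')$ has squared modulus $\rho\beta_i^2|x_i|^2|t_{m(i)}|^2$. Hence

$$
\mathbb E\log|\det M_0(y)|^2
\ \ge\ \sum_{i\in D\cap K}\mathbb E\log\big(\rho\beta_i^2|x_i|^2|t_{m(i)}|^2\big)
\ \ge\ \sum_{i\in D\cap K}\Big(\log\frac{\rho\beta_i^2}{2}-\gamma\Big).
$$

This proves (7). It also shows that $\log|\det M(y)|$ is integrable, so $M(y)$ is almost surely invertible.

### Step 3. The mutual information

When $M(y)$ is invertible,

$$
g(\zeta\mid y)=\pi^{-d}\,|\det M(y)|^2\exp\big(-\|M(y)\zeta+b(y)\|^2\big)
$$

is a Gaussian probability density in $\zeta\in\mathbb C^d$. Let $f(\cdot\mid y)$ be the true conditional density of $z_D$ given $y$. The unconditional density of $z_D$ equals $\pi^{-d}$ on its support, and $x$ and $z_D$ determine each other. Since the relative entropy of $f(\cdot\mid y)$ with respect to $g(\cdot\mid y)$ is nonnegative,

$$
I(x;y)=\mathbb E\log\frac{f(z_D\mid y)}{\pi^{-d}}
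\ \ge\ \mathbb E\log\frac{g(z_D\mid y)}{\pi^{-d}}
=\mathbb E\log|\det M(y)|^2-\mathbb E\|w\|^2,
$$

where the last equality uses (5). Now insert (7) and $\mathbb E\|w\|^2\le\tfrac32d$:

$$
I(x;y)\ \ge\ d\log\rho+\sum_{i\in D}\log\beta_i^2-\Big(\log2+\gamma+\frac32\Big)d .
$$

Since $\log2+\gamma+\tfrac32<3$, this proves (2), and with it Theorem 1. ∎
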